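\documentclass[reprint,aip]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Global onset of oscillations and range of the mean field description in multiple, long-delayed systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Stuart-Landau oscillator with many long delays has recently been reduced, by a formal small-amplitude expansion, to a complex Ginzburg-Landau equation that involves only the generalized variance $M_2$ of the delays. We give a rigorous theory covering solutions of any amplitude and any bounded, signed distribution of delays. The global threshold for sustained oscillations is determined explicitly up to a universal factor $\cos(\pi/8)\approx0.92$. It can be lower than the linear threshold by a factor approaching $\sqrt{1+\beta^2}$, where $\beta$ is the amplitude-phase coupling. Under an explicit condition on the feedback spectrum, the Ginzburg-Landau equation governs the whole attractor, uniformly in the mean delay; a slightly weaker condition is necessary. For two delays, the sharp bound on the variance that guarantees this is $M_2\ge-1/(1+\beta^2)$, rather than $M_2>-1$. Just beyond it, stable waves of large amplitude can exist on both sides of the Hopf bifurcation.
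\end{abstract}

\maketitle

{\bf A signal that returns to its source along many paths of similar length behaves much as if it had followed a single path. Near the onset of oscillations, perturbation theory suggests that the spread of the travel times only rescales the resulting patterns. Perturbation theory, however, sees only weak signals. Here we treat signals of arbitrary strength. When some paths are inhibitory, a strong oscillation can shift its own frequency into a band where the feedback is amplified, and survive where all weak signals die out. We give explicit criteria for this effect to be present or absent. When the criterion for its absence is met, the mean field picture accounts for every long-time regime of the system.}

\subsection{Introduction}

A system with one long delay can be viewed as a spatially extended medium~\cite{Arecchi,Review}. Close to a Hopf bifurcation, this view leads to a complex Ginzburg-Landau (CGL) equation~\cite{GP96,WY}. Error estimates for amplitude equations of scalar systems with one delay were proved in Ref.~\cite{YLWM}, and Ginzburg-Landau normal forms for two close large delays were constructed in Ref.~\cite{Kash}. The linear spectral theory~\cite{LWY} has been extended to a uniform distribution with a large mean~\cite{ACR}.

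The closest work to ours is that of Giacomelli and Politi~\cite{GP26}, who allow a general distribution of long delays with weights of both signs. They find that the transition point is that of the single-delay model, and formally derive a CGL equation with diffusion coefficient $(1+M_2)/2$. They conclude that only the variance $M_2$ matters near onset, as long as it exceeds the critical value $-1$.

These results are local: they concern small solutions. To know whether an amplitude equation describes the system as a whole, one must show that every solution eventually becomes small. For positive weights a maximum principle does this. For signed weights no such principle is available, and we shall see that the statement can be false, even for several of the distributions used in Ref.~\cite{GP26}. The obstruction is a detached family of rotating waves, similar to the mode islands of lasers with filtered feedback~\cite{GK,HR}.

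Our main tool is an inequality that bounds the nonlinear response of the oscillator at each frequency, for signals of any shape and size. It follows the multiplier idea of absolute stability theory~\cite{ZF}, with a multiplier built from the Hilbert transform.

Section~\ref{sec:model} states the results and applies them to examples. Section~\ref{sec:theory} contains the proofs, and Sec.~\ref{sec:concl} lists what remains open.

\subsection{The model and main results}\label{sec:model}

We study the model of Ref.~\cite{GP26},
\begin{equation}
\dot x=-x-\gamma|x|^2x+\eta\int x(t-T-\delta)\,W(d\delta),
\label{model}
\end{equation}
with $\gamma=1+i\beta$ and $\eta>0$. Complex conjugation reverses the sign of $\beta$, so we take $\beta>0$. We write $c=1+\beta^2$.

The distribution $W$ is a finite, real, signed measure supported in $[-L,L]$, with unit mass and zero mean, and $T>L$. Its variance and its transfer function are
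\[
M_2=\int\delta^2\,W(d\delta),\qquad \hat W(\omega)=\int e^{-i\omega\delta}\,W(d\delta).
\]
For $\eta=1+\varepsilon^2$, the mean field equation of Ref.~\cite{GP26} reads
\begin{equation}
Z_\tau=Z+\tfrac12(1+M_2)Z_{\xi\xi}-\gamma|Z|^2Z .
\label{CGL}
\end{equation}

Let $B$ be $\eta$ times the total variation of $W$. Since $d|x|/dt\le-|x|^3+B\sup_{t'\le t}|x(t')|$, every solution is bounded for $t\ge0$. Solutions defined and bounded for all real $t$ will be called {\it complete}. They make up the global attractor and satisfy $|x|^2\le B$.

The {\it global threshold} $\eta_c$ is the largest number such that, for all $\eta<\eta_c$ and all $T$, every solution tends to zero. To locate it, we introduce for $0\le\vartheta\le\infty$
\begin{equation}
m_\vartheta(\omega)=1+\omega^2-\frac{(\beta|\omega|-\vartheta)_+^2}{c},\quad
\eta_\vartheta=\inf_\omega\frac{\sqrt{m_\vartheta(\omega)}}{|\hat W(\omega)|},
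\label{m}
\end{equation}
where $(\cdot)_+$ denotes the positive part. Both quantities are nondecreasing in $\vartheta$. Three values play a role:
\[
\eta_D=\eta_{1/\sqrt2}\ \le\ \eta_R=\eta_1\ \le\ \eta_L=\eta_\infty\ \le\ 1 .
\]
The subscripts stand for decay, rotating waves and linear stability.

\begin{theorem}\label{T1}
For every $W$ and $\beta$:

(i) If $\eta<\eta_D$, every solution tends to zero, whatever $T$.

(ii) If $\eta>\eta_R$, nonzero rotating waves $x=\sqrt r\,e^{i\Omega t}$ exist for all large $T$.

(iii) The global threshold satisfies
\begin{equation}
\cos(\pi/8)\,\eta_R\le\eta_D\le\eta_c\le\eta_R .
\label{sandwich}
\end{equation}
\end{theorem}

Thus no pulse train or chaotic state survives more than $8\%$ below $\eta_R$. The same functions $m_\vartheta$ decide whether Eq.~(\ref{CGL}) captures the whole attractor.

\begin{theorem}\label{T2}
Let $\eta=1+\varepsilon^2$ with $0<\varepsilon\le1$, and suppose that
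\begin{equation}
M_2>-1,\qquad |\hat W(\omega)|^2<m_{1/\sqrt2}(\omega)\quad\text{for all }\omega\ne0 .
\label{G}
\end{equation}
Then $\eta_c=1$, and the following hold.

(i) There is a constant $C$, independent of $\varepsilon$, $T$ and the initial history, such that
\begin{equation}
\limsup_{t\to\infty}|x|\le C\varepsilon,\qquad
\limsup_{t\to\infty}|\dot x|\le C\varepsilon^2 .
\label{small}
\end{equation}

(ii) Take any sequence of complete solutions with $\varepsilon\to0$ and arbitrary mean delays $T$. Along a subsequence, the patterns
\[
Z^\varepsilon(\xi,\tau)=\varepsilon^{-1}x\big(\xi/\varepsilon+\lfloor\tau/\varepsilon^2\rfloor(T+1)\big)
\]
converge locally uniformly on $\mathbb R^2$ to a bounded solution of Eq.~(\ref{CGL}).

Conversely, if $|\hat W(\omega)|^2>m_1(\omega)$ for some $\omega$, then $\eta_c<1$ and both (i) and (ii) fail.
\end{theorem}

Condition (\ref{G}) holds for every positive distribution, since then $|\hat W|\le1$.

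We next ask how much can be decided from second moments alone. For finitely many delays with weights $w_j$, one has $M_2=\sum_{i<j}w_iw_j(\delta_i-\delta_j)^2$. The relevant quantity is the contribution of the pairs of opposite sign,
\[
M_-=\sum_{i<j,\ w_iw_j<0}|w_iw_j|\,(\delta_i-\delta_j)^2 .
\]
For two delays with $M_2<0$, this is simply $-M_2$.

\begin{theorem}\label{T3}
(i) For finitely many delays,
\begin{equation}
\eta_c\ge\min\Big\{1,\ \big[(1+\beta^2)M_-\big]^{-1/2}\Big\},
\label{law}
\end{equation}
and (\ref{G}) holds whenever $M_-\le1/(1+\beta^2)$.

(ii) The bound (\ref{law}) is sharp. For two delays at distance $\Delta$ with fixed $M_2=-\mu<0$, it becomes an equality in the limit $\Delta\to0$.

(iii) For these two delays, suppose that
\begin{equation}
(1+\beta^2)^{-1/2}<\eta\sqrt\mu<\min\{1,\pi/(2\beta)\}.
\label{window}
\end{equation}
Then, for every small enough $\Delta$ and all large $T$, there is an orbitally asymptotically stable rotating wave with $|x|^2$ of order $1/\Delta$. The bounds on $\Delta$ and $T$ are locally uniform in $\eta$.
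\end{theorem}

For two delays,
\begin{equation}
|\hat W(\omega)|^2=1+\frac{4\mu}{\Delta^2}\sin^2\frac{\omega\Delta}{2}\le1+\mu\omega^2 .
\label{two}
\end{equation}
Hence $\eta_L=1$ for all $\mu\le1$, and linear theory shows no sign of these effects. At $\mu=1$, the ratio $\eta_L/\eta_c$ tends to $\sqrt{1+\beta^2}$ as $\Delta\to0$.

For the value $\beta=3$ used in Ref.~\cite{GP26}, the critical variance is $-0.1$ instead of $-1$. For $0.1<\mu<\pi^2/36$, the window (\ref{window}) contains $\eta=1$, so stable large waves occur on both sides of the bifurcation.

The existence of large waves does not require a very small $\Delta$. For $\beta|\omega|\ge1$ one has $m_1=(\beta+|\omega|)^2/c$. Choosing $\omega=\pi/(2\Delta)$ in Eq.~(\ref{m}) gives, for $\Delta\le\pi\beta/2$,
\begin{equation}
\eta_c\le\frac{\beta+\pi/(2\Delta)}{\sqrt{c\,(w_1^2+w_2^2)}} .
\label{test}
\end{equation}
Table~\ref{tab} evaluates this bound for six distributions taken from Ref.~\cite{GP26}. All of them support oscillations below $\eta=1$. This does not conflict with the local expansion, but it shows that Eq.~(\ref{CGL}) misses part of the attractor.

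\begin{table}[htbp]
\caption{\label{tab}The bound (\ref{test}), rounded up, for $\beta=3$. The first row is the distribution of Fig.~2(a) of Ref.~\cite{GP26}. The others come from its Table~II.}
\begin{tabular}{|c|c|c|c|}
\hline
$M_2$ & $w_1,\ w_2$ & $\Delta$ & upper bound on $\eta_c$\\ \hline
$-0.32$ & $2,\ -1$ & $2/5$ & $0.98$\\
$-0.75$ & $3/2,\ -1/2$ & $1$ & $0.92$\\
$-0.90$ & $40/31,\ -9/31$ & $31/20$ & $0.96$\\
$-0.90$ & $5/3,\ -2/3$ & $9/10$ & $0.84$\\
$-1.00$ & $4/3,\ -1/3$ & $3/2$ & $0.94$\\
$-1.00$ & $9/5,\ -4/5$ & $5/6$ & $0.79$\\ \hline
\end{tabular}
\end{table}

There is an equally simple test in the other direction. We have $|\hat W|^2\le1+\mu\min(\omega^2,4/\Delta^2)$. Also, $m_\vartheta$ increases with $|\omega|$, while $(m_\vartheta-1)/\omega^2$ does not. It is therefore enough to compare the two at $\omega=2/\Delta$, and (\ref{G}) holds if
\[
(\beta-\Delta/\sqrt8)_+^2<c\,(1-\mu).
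\]
This is satisfied by the first two entries of Table~II of Ref.~\cite{GP26}, namely $(\mu,\Delta)=(1/4,35/12)$ and $(1/2,17/6)$. The mean field description is thus complete for a distribution with $M_2=-0.5$ and incomplete for one with $M_2=-0.32$.

\subsection{Theory}\label{sec:theory}

We write $(u,v)=\re\int\bar uv\,dt$ and $\|u\|^2=(u,u)$. The Fourier transform $\hat u$ of a signal is normalized to be unitary, and $f(D)$, with $D=-i\,d/dt$, multiplies it by $f(\omega)$. We set
\[
F(u)=\dot u+u+\gamma|u|^2u,\qquad
\mathcal Wu(t)=\int u(t+1-\delta)\,W(d\delta).
\]
Equation~(\ref{model}) then becomes $F(x)(t)=\eta\,\mathcal Wx(t-T-1)$.

\subsubsection{Linear stability and rotating waves}

The eigenvalues of the zero solution satisfy
\[
\frac{\eta}{1+\lambda}\int e^{-\lambda(T+\delta)}\,W(d\delta)=1 .
\]
By the maximum principle, the left side has modulus at most $\eta/\eta_L$ for $\re\lambda\ge0$. So the zero solution is linearly stable for $\eta<\eta_L$.

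A rotating wave instead requires
\begin{equation}
1+i\Omega+\gamma r=\eta\hat W(\Omega)e^{-i\Omega T}.
\label{wave}
\end{equation}
The squared modulus of the left side is $1+\Omega^2+2(1+\beta\Omega)r+cr^2$. For $\Omega\le0$, its minimum over $r\ge0$ is $m_1(\Omega)$.

Let $\eta>\eta_R$. Since $|\hat W|$ is even, $\eta^2|\hat W|^2>m_1$ on a compact interval of negative $\Omega$. There, equating the moduli in Eq.~(\ref{wave}) gives a largest root $r(\Omega)>0$, which is continuous in $\Omega$ and increasing in $\eta$. Equating the phases requires $\Omega T$ plus a fixed continuous function of $\Omega$ to be a multiple of $2\pi$. This has solutions for all large $T$, which proves Theorem~\ref{T1}(ii).

If $|\hat W|^2>m_1$ somewhere, then $\eta_R<1$. For $\eta\ge1$ and large $T$ we obtain waves whose intensity is bounded below independently of $\varepsilon$. This proves the converse in Theorem~\ref{T2}.

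\subsubsection{A nonlinear gain inequality}

We first need a bound on the Hilbert transform. Its proof uses the classical device of M.~Riesz~\cite{Riesz} of integrating the square of an analytic signal; related sharp inequalities can be found in Ref.~\cite{HV}.

\begin{lemma}\label{L1}
For $u\in L^4(\mathbb R)$ and any real $\omega_0$,
\[
\big|\big(\sgn(D-\omega_0)u,\,|u|^2u\big)\big|\le\sqrt2\int|u|^4 .
\]
\end{lemma}

{\it Proof.} Multiplying $u$ by $e^{-i\omega_0t}$ reduces the claim to $\omega_0=0$. The Hilbert transform is bounded on $L^4$, so by density we may assume that $\hat u$ is smooth and compactly supported away from zero.

Split $u=u_++u_-$ into positive and negative frequencies, and put
\[
I=|u|^2,\qquad d=|u_+|^2-|u_-|^2,\qquad z=2u_+\bar u_- .
\]
The quantity to be bounded is $\int Id$. Since $|u_+|^2+|u_-|^2=I-\re z$,
\[
d^2=(I-\re z)^2-|z|^2=I^2-2I\re z-(\im z)^2 .
\]
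The function $z$ has only positive frequencies. Hence $\int z^2=0$, which gives $\int(\im z)^2=\int(\re z)^2$. Therefore
\[
\int d^2=\int\big[2I^2-(I+\re z)^2\big]\le2\int I^2 ,
\]
and the Cauchy-Schwarz inequality ends the proof. $\square$

Now split $\beta\omega=\phi(\omega)+R(\omega)$, where $\phi$ is $\beta\omega$ clipped to the interval $[-\vartheta,\vartheta]$. Then $|R|=(\beta|\omega|-\vartheta)_+$. The function $\phi/\vartheta$ is the average of $\sgn(\omega-\omega_0)$ over $|\omega_0|\le\vartheta/\beta$, so Lemma~\ref{L1} gives
\begin{equation}
|(\phi(D)u,|u|^2u)|\le\sqrt2\,\vartheta\int|u|^4 .
\label{clip}
\end{equation}

For $u\in H^1(\mathbb R)$ and $f=|u|^2u$, we have $(\dot u,f)=(iu,f)=0$. Expanding the square,
\[
\|F(u)\|^2=\|u+\dot u\|^2+2(u+\beta Du,f)+c\|f\|^2 .
\]
The part $\phi$ of $\beta D$ is controlled by Eq.~(\ref{clip}). For the remainder we use
\begin{equation}
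2(R(D)u,f)+c\|f\|^2\ge-\|R(D)u\|^2/c .
\label{square}
\end{equation}
This gives the central inequality
\begin{equation}
\|F(u)\|^2\ge\int m_\vartheta|\hat u|^2\,d\omega+2(1-\sqrt2\,\vartheta)\int|u|^4\,dt .
\label{key}
\end{equation}
For $\vartheta=1/\sqrt2$, it implies $\|F(u)\|\ge\eta_D\|\mathcal Wu\|$ and $\|F(u)\|\ge\|u\|$.

{\it Proof of Theorem~\ref{T1}(i).} Let $u$ be the solution $x$ multiplied by a piecewise linear cutoff, equal to $1$ on $[1,t_1]$ and to $0$ outside $[0,t_1+1]$. The difference $F(u)-\eta\,\mathcal Wu(\cdot-T-1)$ is bounded uniformly in $t_1$, and vanishes outside two intervals of fixed length. Thus
\[
\|F(u)\|\le(\eta/\eta_D)\|F(u)\|+C,
\]
with $C$ independent of $t_1$. For $\eta<\eta_D$, it follows that $x\in L^2(0,\infty)$. Since $\dot x$ is bounded, $x\to0$. $\square$

{\it Proof of Theorem~\ref{T1}(iii).} In view of (i) and (ii), it suffices to show that $m_{1/\sqrt2}\ge\cos^2(\pi/8)\,m_1$. For $\beta|\omega|\ge1$,
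\begin{align*}
c\,m_{1/\sqrt2}&=\tfrac12+\beta^2+\omega^2+\sqrt2\,\beta|\omega|\\
&=\tfrac12+\cos^2\tfrac\pi8\,(\beta+|\omega|)^2+\sin^2\tfrac\pi8\,(\beta-|\omega|)^2 ,
\end{align*}
whereas $c\,m_1=(\beta+|\omega|)^2$. For $\beta|\omega|\le1$, the ratio $m_{1/\sqrt2}/m_1$ is at least $1-(1-1/\sqrt2)^2$, which exceeds $\cos^2(\pi/8)$. $\square$

\subsubsection{From the global attractor to the CGL equation}

We now assume (\ref{G}), so that $\eta_D=\eta_c=1$. In this part, all constants depend only on $W$ and $\beta$.

Near $\omega=0$ we have $m_\vartheta-|\hat W|^2=(1+M_2)\omega^2+O(\omega^4)$. For large $|\omega|$, $m_\vartheta\ge1+\omega^2/c$ while $\hat W$ is bounded. By compactness in the remaining range, we can fix $0<\vartheta<1/\sqrt2$ and $\kappa>0$ such that
\begin{equation}
m_\vartheta(\omega)-|\hat W(\omega)|^2\ge\kappa\omega^2\quad\text{for all }\omega .
\label{gap}
\end{equation}

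To obtain bounds independent of $T$, we localize Eq.~(\ref{key}) with a slowly varying weight, as is done for extended systems~\cite{CE,MS}. Let $\chi(t)=(1+p^2t^2)^{-1/2}$.

\begin{lemma}\label{L2}
There are $\kappa_1>0$ and $p_0\in(0,1]$ such that, for $0<p\le p_0$ and every $y$ with $y$ and $\dot y$ bounded,
\[
\|\chi F(y)\|^2\ge\|\chi\mathcal Wy\|^2+\kappa_1\int\chi^2|y|^4-Cp^2\|\chi y\|^2 .
\]
\end{lemma}

{\it Proof.} Put $u=\chi y$, $f=|y|^2u$, $Q=\int\chi^2|y|^4$ and $\ell=\dot\chi/\chi$. Then $|\ell|\le p/2$ and $|\dot\ell|\le p^2$. Expanding and integrating by parts,
\begin{align*}
\|\chi F(y)\|^2={}&\|\chi(y+\dot y)\|^2+2Q-\int\ell\chi^2|y|^4\\
&+2(\beta Du,f)+c\|f\|^2 .
\end{align*}

Let $v=\chi^{1/2}y$, so that $u=\chi^{1/2}v$, $f=\chi^{-1/2}|v|^2v$ and $\int|v|^4=Q$. The operator $\phi(D)$ has the principal-value kernel
\[
J(t)=\frac{i\beta\sin(\vartheta t/\beta)}{\pi t^2},\qquad \int|J(t)|\,|t|^{1/2}dt<\infty .
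\]
From $\chi(t')/\chi(t)\le1+p|t-t'|$, valid for all $t$ and $t'$, we get
\[
\big|\sqrt{\chi(t')/\chi(t)}-1\big|\le\sqrt{p|t-t'|}.
\]
By H\"older's inequality, $(\phi(D)u,f)$ therefore differs from $(\phi(D)v,|v|^2v)$ by at most $C\sqrt p\,Q$. We apply Eq.~(\ref{clip}) to $v$ and use Eq.~(\ref{square}). For small $p$, with $\kappa_1=1-\sqrt2\,\vartheta$, this gives
\begin{equation}
\|\chi F(y)\|^2\ge\|\chi(y+\dot y)\|^2-\|R(D)u\|^2/c+\kappa_1Q .
\label{w1}
\end{equation}

It remains to treat the quadratic terms. Since $\chi(y+\dot y)=u+\dot u-\ell u$,
\begin{equation}
\|\chi(y+\dot y)\|^2=\|u+\dot u\|^2-2\int\ell|u|^2+O(p^2\|u\|^2).
\label{w2}
\end{equation}
For $|h|\le L+1$ we have $\chi(t)/\chi(t+h)=1-h\ell(t)+O(p^2)$ and $\|u(\cdot+h)-u\|\le|h|\,\|\dot u\|$. Since $\int(1-\delta)W(d\delta)=1$, it follows that $\chi\mathcal Wy=\mathcal Wu-\ell u+e$, where $\|e\|\le C(p\|\dot u\|+p^2\|u\|)$ and also $\|e\|\le Cp\|u\|$. Together with $\|\mathcal Wu-u\|\le C\|\dot u\|$, this gives
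\begin{equation}
\begin{split}
\|\chi\mathcal Wy\|^2={}&\|\mathcal Wu\|^2-2\int\ell|u|^2\\
&+O(p\|u\|\|\dot u\|+p^2\|u\|^2).
\end{split}
\label{w3}
\end{equation}
The terms $\int\ell|u|^2$ in Eqs.~(\ref{w2}) and (\ref{w3}) coincide, because the unit drift is included in $\mathcal W$. By Eqs.~(\ref{gap})--(\ref{w3}),
\begin{align*}
\|\chi F(y)\|^2&-\|\chi\mathcal Wy\|^2-\kappa_1Q\\
&\ge\kappa\|\dot u\|^2-Cp\|u\|\|\dot u\|-Cp^2\|u\|^2 .
\end{align*}
The right side is at least $-C'p^2\|u\|^2$. $\square$

{\it Proof of Theorem~\ref{T2}(i).} Any sequence of time translates of a solution, with shifts tending to infinity, has a subsequence that converges locally in $C^1$ to a complete solution. It is therefore enough to bound complete solutions.

Let $x$ be complete, $S=\sup|x|$, and $y_n(t)=x(t+n(T+1))$ for $n\in\mathbb Z$. Then
\begin{equation}
F(y_{n+1})=\eta\,\mathcal Wy_n
\label{map}
\end{equation}
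on the whole line, and $T$ no longer appears.

{\it Step 1: local intensity.} Let $E_n=\|\chi\mathcal Wy_n\|^2$ and $N_n=\|\chi y_n\|^2$. Clearly $E_n\le CN_n$. The inequality $(\chi F(y),\chi y)\ge\frac12\|\chi y\|^2$ and Eq.~(\ref{map}) give $N_n\le CE_{n-1}$. Since $\int\chi^2=\pi/p$, Lemma~\ref{L2} and the Cauchy-Schwarz inequality yield
\[
E_n+\frac{\kappa_1p}{\pi}N_n^2\le\eta^2E_{n-1}+Cp^2N_n .
\]
Choose indices along which $E_n$ tends to $\bar E=\sup_nE_n<\infty$. We obtain $p\bar E^2\le C(\varepsilon^2+p^2)\bar E$, and hence
\begin{equation}
\sup_nN_n\le C\,(p+\varepsilon^2/p).
\label{local}
\end{equation}

{\it Step 2: the derivative.} Put $\mathcal K=(1+\partial_t)^{-1}\mathcal W$ and rewrite Eq.~(\ref{map}) as
\begin{equation}
\begin{split}
y_{n+1}&=\mathcal Ky_n+(1+\partial_t)^{-1}h_n,\\
h_n&=\varepsilon^2\mathcal Wy_n-\gamma|y_{n+1}|^2y_{n+1}.
\end{split}
\label{duh}
\end{equation}
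The symbol of $\mathcal K$ is $\hat K=e^{i\omega}\hat W/(1+i\omega)$. By Eq.~(\ref{gap}) and $\hat K'(0)=0$,
\[
|\hat K|^2\le\min\Big\{1-\frac{\kappa\omega^2}{1+\omega^2},\frac{C}{1+\omega^2}\Big\},\quad
|\hat K'|\le\frac{C|\omega|}{1+\omega^2}.
\]

Let $G_j=\partial_t(1+\partial_t)^{-1}\mathcal K^j$, with symbol $\hat G_j$, and let $j\ge1$. For $|\omega|\le1$,
\[
|\hat G_j|\le|\omega|e^{-\kappa j\omega^2/4},\qquad
|\hat G_j'|\le C(1+j\omega^2)e^{-\kappa j\omega^2/4}.
\]
For $|\omega|>1$, both are bounded by $1/|\omega|$ times a factor exponentially small in $j$. Thus $\|\hat G_j\|\le Cj^{-3/4}$ and $\|\hat G_j'\|\le Cj^{-1/4}$.

The Carlson-Beurling inequality bounds the $L^1$ norm of the kernel of $G_j$ by $C(\|\hat G_j\|\|\hat G_j'\|)^{1/2}$. So, on bounded functions, $G_j$ has norm at most $C(1+j)^{-1/2}$. This also holds for $G_0=1-(1+\partial_t)^{-1}$.

Iterating Eq.~(\ref{duh}) $N$ times gives
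\[
\dot y_n=G_{N-1}\mathcal Wy_{n-N}+\sum_{j=0}^{N-1}G_jh_{n-1-j}.
\]
Let $S_1=\max(S,\varepsilon)$, so that $S_1\le C$ and $|h_n|\le CS_1^3$. Choosing $N=\lceil S_1^{-2}\rceil$, we find
\begin{equation}
\sup|\dot x|\le C\big(S_1N^{-1/2}+S_1^3N^{1/2}\big)\le C_1S_1^2 .
\label{grad}
\end{equation}

{\it Step 3: the amplitude.} Suppose that $S\ge\varepsilon$, and shift time so that $|x(0)|\ge3S/4$. By Eq.~(\ref{grad}), $|x|\ge S/2$ for $|t|\le1/(4C_1S)$. Take $p=\alpha S$, where the constant $\alpha\le4C_1$ is small enough to ensure $p\le p_0$. Then $\chi^2\ge1/2$ on this interval, and Eq.~(\ref{local}) gives
\[
\frac{S}{16C_1}\le N_0\le C\Big(\alpha S+\frac{\varepsilon^2}{\alpha S}\Big).
\]
Fixing $\alpha$ so that also $C\alpha\le1/(32C_1)$, we get $S\le C'\varepsilon$. With Eq.~(\ref{grad}), this proves (\ref{small}). $\square$

{\it Proof of Theorem~\ref{T2}(ii).} The functions $Z_n(\xi)=\varepsilon^{-1}y_n(\xi/\varepsilon)$ are now uniformly bounded and uniformly Lipschitz. The kernel of $\mathcal K$ decays exponentially and has unit mass, zero mean and second moment $1+M_2$. Testing Eq.~(\ref{duh}) against a smooth, compactly supported $\psi(\xi)$ and using Taylor's formula for $\psi$, we obtain
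\begin{align*}
\varepsilon^{-2}(Z_{n+1}-Z_n,\psi)={}&\big(Z_n,\psi+\tfrac12(1+M_2)\psi''\big)\\
&-(\gamma|Z_{n+1}|^2Z_{n+1},\psi)+O(\varepsilon).
\end{align*}

Take for $\psi$ the translates of a mollifier. Together with the Lipschitz bound in $\xi$, this identity shows that the linear interpolants of $Z_n$ in $\tau=n\varepsilon^2$ are equicontinuous. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly, and $Z^\varepsilon$ has the same limit. Summing the identity over $n$ shows that the limit is a bounded weak solution of Eq.~(\ref{CGL}). It is smooth by parabolic regularity. $\square$

\subsubsection{The critical variance}

{\it Proof of Theorem~\ref{T3}(i) and (ii).} Since $\sum_jw_j=1$,
\[
|\hat W|^2=1-4\sum_{i<j}w_iw_j\sin^2\frac{\omega(\delta_i-\delta_j)}2\le1+M_-\omega^2 .
\]
Moreover, $m_{1/\sqrt2}>m_0=1+\omega^2/c$ for $\omega\ne0$, and $M_2\ge-M_-$. Part (i) follows from these facts and $\eta_c\ge\eta_D$.

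By Eq.~(\ref{two}), $|\hat W|^2\to1+\mu\omega^2$ as $\Delta\to0$. Hence $\limsup\eta_c^2\le m_1(\omega)/(1+\mu\omega^2)$ for every $\omega$. Taking $\omega=0$ and $\omega\to\infty$ proves (ii). $\square$

{\it Proof of Theorem~\ref{T3}(iii).} As in the theory for one long delay~\cite{SWLY}, we examine how perturbations are amplified over one round trip.

{\it Step 1: linearization.} Measure time in units of $\Delta/2$ and intensity in units of $2/\Delta$. The two delays become $T_0$ and $T_0+2$. A rotating wave satisfies
\begin{equation}
\Lambda:=\Delta/2+i\Omega+\gamma r=b(\Omega)e^{-i\Omega(T_0+1)},
\label{wave2}
\end{equation}
where
\[
b(\omega)=\eta\Big[\tfrac\Delta2\cos\omega\pm i\sqrt{\mu+\Delta^2/4}\,\sin\omega\Big].
\]
The sign depends on which delay is inhibitory and plays no role.

Set $x=\sqrt r\,e^{i\Omega t}(1+z)$ and $g=\gamma r/\Lambda=g_r+ig_i$. The characteristic equation for $(z,\bar z)$ is
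\begin{equation}
\det[P(\lambda)-YA(\lambda)]=0,\qquad Y=e^{-\lambda(T_0+1)},
\label{char}
\end{equation}
where
\[
P(\lambda)=\begin{pmatrix}1+g+\lambda/\Lambda&g\\ \bar g&1+\bar g+\lambda/\bar\Lambda\end{pmatrix}.
\]
The matrix $A(\lambda)$ is diagonal and is a linear combination of $e^{\pm\lambda}$. At $\lambda=ik$, its entries are $b(\Omega+k)/b(\Omega)$ and $\overline{b(\Omega-k)/b(\Omega)}$. For the moment we regard $Y$ as a free unknown.

{\it Step 2: a reference wave at $\Delta=0$.} Put $\nu=\eta\sqrt\mu$, so that $\nu<1$. For $0<q<\pi/2$, define
\[
\sigma=\cot q,\quad a=\frac{\sqrt{1-\nu^2\cos^2q}}{\nu\sin q}>1,\quad \Lambda=\frac1{a+i\sigma},
\]
and take $\Omega=-q$ and $r=\re\Lambda>0$. Then $|\Lambda|=\nu\sin q=|b(\Omega)|$. The relation $\Lambda=i\Omega+\gamma r$ holds provided that
\[
\beta=\frac{q-\nu^2\sin q\cos q}{\nu\sin q\,\sqrt{1-\nu^2\cos^2q}} .
\]
The right side tends to $\sqrt{\nu^{-2}-1}$ as $q\to0$ and to $\pi/(2\nu)$ as $q\to\pi/2$. By (\ref{window}), a solution $q$ exists. For this solution $g=1+iq/\Lambda$, that is,
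\[
g_r=1-q\sigma>0,\qquad g_i=aq .
\]
The choice makes $r$ stationary along the family of waves, like the maximum gain mode of a laser.

For $\lambda=ik$, the entries of $A$ are $\cos k\mp\sigma\sin k$, and Eq.~(\ref{char}) becomes
\begin{equation}
\begin{gathered}
U^2+V^2=|g|^2,\\
U=1+g_r+iak-Y\cos k,\\
V=g_i+i\sigma(k-Y\sin k).
\end{gathered}
\label{UV}
\end{equation}
At $k=0$ the roots are $Y=1$ and $Y=1+2g_r$. Expanding the first in $k$ gives $Y\cos k=1+iak+(a\sigma g_i/g_r)k^2+O(k^3)$. Hence
\begin{equation}
|Y|^2=1+\big(1+a^2+2a\sigma g_i/g_r\big)k^2+O(k^3).
\label{curv}
\end{equation}

{\it Step 3: every root has $|Y|>1$ for real $k\ne0$.} The roots at $-k$ are the conjugates of those at $k$, so let $k>0$. Suppose that $|Y|\le1$. Then $\re U>0$ and $\im V>0$. The imaginary and real parts of Eq.~(\ref{UV}) show that, for some $s\in(0,1)$,
\begin{gather}
\im V=s\re U,\qquad\im U=-s\re V,\label{orth}\\
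(1-s^2)\big[(\re U)^2+(\re V)^2\big]=|g|^2 .\label{norm}
\end{gather}

If $k<q$, put $\rho=\sigma\tan k\in(0,1)$. Eliminating $Y$ from Eq.~(\ref{orth}) gives
\begin{align*}
(1-s/\rho)\re U&=g_r+1-k\cot k>g_r,\\
(1-s\rho)\re V&=g_i+\rho ak>g_i .
\end{align*}
The first line forces $s<\rho$, so both prefactors lie in $(0,1-s^2)$. Then $(1-s^2)\re U>g_r$ and $(1-s^2)\re V>g_i$, which contradicts Eq.~(\ref{norm}).

If $k\ge q$, put $H=k+sq$ and
\begin{align*}
e_1&=\cos q\sin k-s\sin q\cos k,\\
e_2&=\sin q\cos k-s\cos q\sin k .
\end{align*}
Equation~(\ref{orth}) now reads
\[
e_1\re Y=H\cos q-2s\sin q,\qquad e_2\im Y=aH\sin q .
\]
Multiply these by $\cos q$ and $a^{-1}\sin q$, respectively, and add. Since $a>1$ and $|Y|\le1$, we find
\[
k+s(q-\sin2q)-\max(|e_1|,|e_2|)\le0 .
\]
The left side is a concave function of $s$. At $s=0$ it is positive, because $k>|\sin k|$ and $k>\sin q$. At $s=1$ it equals
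\[
(k-q)-|\sin(k-q)|+(2q-\sin2q)>0 .
\]
It is therefore positive on $[0,1]$, which is again a contradiction.

{\it Step 4: small $\Delta$ and finite delay.} The polynomial
\[
|\Lambda|^2\det P=\lambda^2+2\re(\Lambda+\gamma r)\lambda+|\Lambda|^2(1+2g_r)
\]
has positive coefficients. Hence $\mathcal M(\lambda)=e^{-\lambda}P^{-1}A$ is holomorphic for $\re\lambda\ge0$, and is $O(1/|\lambda|)$ there. By Steps 2 and 3, $\mathcal M(ik)$ has spectral radius below $1$ for $k\ne0$, while $\mathcal M(0)$ has the eigenvalues $1$ and $1/(1+2g_r)$.

These properties persist for $(\Delta,\eta,\Omega,r)$ near the reference values. For large $|k|$ this follows from the decay of $\mathcal M$, and for intermediate $k$ from continuity. Near $k=0$, the critical eigenvalue remains simple, equals $1$ at $k=0$, and has a modulus that is even in $k$. The strict quadratic decrease given by Eq.~(\ref{curv}) therefore persists too.

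Since $\partial_r|\Lambda|^2=2|\Lambda|^2g_r/r>0$, the equation $|\Lambda|=|b(\Omega)|$ defines $r(\Omega)$ on a fixed small interval around $-q$, for all small $\Delta$ and nearby $\eta$. For large $T_0$, the phase condition in Eq.~(\ref{wave2}) has solutions in this interval.

For such a wave, Eq.~(\ref{char}) reads $\det[1-e^{-\lambda T_0}\mathcal M(\lambda)]=0$. The maximum principle gives $|\mathrm{tr}\,\mathcal M^n|\le2$ for $\re\lambda\ge0$ and all $n$, so the spectral radius of $\mathcal M$ is at most $1$ there. The only root with $\re\lambda\ge0$ is thus $\lambda=0$. It is simple for large $T_0$, because the derivative of the critical eigenvalue is bounded independently of $T_0$.

The wave therefore has a simple Floquet multiplier $1$, and all its other multipliers lie inside the unit disc. A periodic orbit with this property is orbitally asymptotically stable~\cite{HVL}. In the original units, its intensity is $2r/\Delta$. $\square$

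\subsection{Conclusions}\label{sec:concl}

We have turned the mean field reduction of Ref.~\cite{GP26} into a theorem about all solutions, valid uniformly in the mean delay under condition (\ref{G}). We have also identified its limits. With inhibitory channels, the onset of oscillations depends on the whole feedback spectrum and on the amplitude-phase coupling. Second moments guarantee the mean field picture for $M_-\le1/(1+\beta^2)$, and this constant cannot be improved.

Two questions remain open. The first is whether $\eta_c=\eta_R$ for every distribution. This would follow if Eq.~(\ref{key}), without its last term, held for $\vartheta=1$. We have proved it only up to $\vartheta=1/\sqrt2$, which is the origin of the factor $\cos(\pi/8)$.

The second concerns the large waves. They exist for large $T$ whenever $\eta>\eta_R$, but we have proved their stability only in the regime of Theorem~\ref{T3}(iii), and not for the entries of Table~\ref{tab}. Simulations of those cases, started from strong and rapidly rotating histories, would be a natural next step.

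\begin{thebibliography}{99}
\bibitem{Arecchi} F. T. Arecchi, G. Giacomelli, A. Lapucci, and R. Meucci, Phys. Rev. A {\bf 45}, R4225 (1992).
\bibitem{Review} S. Yanchuk and G. Giacomelli, J. Phys. A {\bf 50}, 103001 (2017).
\bibitem{GP96} G. Giacomelli and A. Politi, Phys. Rev. Lett. {\bf 76}, 2686 (1996).
\bibitem{WY} M. Wolfrum and S. Yanchuk, Phys. Rev. Lett. {\bf 96}, 220201 (2006).
\bibitem{YLWM} S. Yanchuk, L. L\"ucken, M. Wolfrum, and A. Mielke, Discrete Contin. Dyn. Syst. {\bf 35}, 537 (2015).
\bibitem{Kash} I. S. Kashchenko, Nelin. Dinam. {\bf 6}, 169 (2010).
\bibitem{LWY} M. Lichtner, M. Wolfrum, and S. Yanchuk, SIAM J. Math. Anal. {\bf 43}, 788 (2011).
\bibitem{ACR} I. Al-Darabsah, S. A. Campbell, and B. Rahman, arXiv:2509.05466 (2025).
\bibitem{GP26} G. Giacomelli and A. Politi, {\it A mean field approach to multiple, long-delayed systems}, arXiv:2606.12652 (2026).
\bibitem{GK} K. Green and B. Krauskopf, Opt. Commun. {\bf 258}, 243 (2006).
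\bibitem{HR} G. Hek and V. Rottsch\"afer, IMA J. Appl. Math. {\bf 72}, 420 (2007).
\bibitem{ZF} G. Zames and P. L. Falb, SIAM J. Control {\bf 6}, 89 (1968).
\bibitem{Riesz} M. Riesz, Math. Z. {\bf 27}, 218 (1928).
\bibitem{HV} B. Hollenbeck and I. E. Verbitsky, J. Funct. Anal. {\bf 175}, 370 (2000); D. Kalaj, arXiv:1701.04785 (2017).
\bibitem{CE} P. Collet and J.-P. Eckmann, Commun. Math. Phys. {\bf 132}, 139 (1990).
\bibitem{MS} A. Mielke and G. Schneider, Nonlinearity {\bf 8}, 743 (1995).
\bibitem{SWLY} J. Sieber, M. Wolfrum, M. Lichtner, and S. Yanchuk, arXiv:1101.1197 (2011).
\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel, {\it Introduction to Functional Differential Equations} (Springer, New York, 1993), Chap. 10.
\end{thebibliography}

\end{document}
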